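\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\RR}{\mathcal R}
\newcommand{\PU}{\Pi\mathcal U}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\jac}{\mathbf r}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bs}{\backslash}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title[A short proof of global Jacquet--Langlands]{A short proof of the global Jacquet--Langlands correspondence and of multiplicity one}
\author{Claude}
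\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Badulescu's global Jacquet--Langlands correspondence, with multiplicity one and strong multiplicity one for inner forms of $GL(n)$, together with the local transfer of unitary representations on which it rests. The Arthur--Clozel comparison of invariant trace formulas is not used. Instead, a suitable choice of test functions at the ramified places makes the geometric sides of the two non-invariant trace formulas equal term by term. The local part is an elementary computation with Jacquet modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the global Jacquet--Langlands correspondence of Badulescu [Ba3] and of the multiplicity one theorems which come with it. The statement involves a local transfer of unitary representations, which we also prove. No result of [Ba3] is used. We state the local theorem first.

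Take a non-Archimedean local field $F$ of characteristic zero and a central division $F$-algebra $D$ of dimension $d^2$. Put $G_n=GL_n(F)$ and $G'_n=GL_n(D)$. Determinants and characteristic polynomials are always the reduced ones, and $\nu=|\det|$. An element is {\bf regular} if its characteristic polynomial is separable. For regular $g\in G_{nd}$ and $g'\in G'_n$, the notation $g\lra g'$ means that these polynomials coincide. A representation $\pi$ of $G_{nd}$ is {\bf $d$-compatible} if its character $\chi_\pi$ is non-zero at some such $g$. The set $\PU'$ below consists of the products of unitary Speh representations and their complementary series (see \ref{speh}).

\begin{thA}
Let $\pi$ be an irreducible unitary $d$-compatible representation of $G_{nd}$. There is exactly one pair consisting of a sign $\varepsilon$ and an irreducible unitary representation $\pi'$ of $G'_n$ such that $\chi_\pi(g)=\varepsilon\chi_{\pi'}(g')$ whenever $g\lra g'$. Moreover $\pi'\in\PU'$.
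\end{thA}

We write $\pi'=|\LJ|(\pi)$.

Now take a number field $F$ and a central division $F$-algebra $D$ of dimension $d^2$. Let $V$ be the finite set of places where $D$ does not split. As in [Ba3], all places of $V$ are assumed to be finite. At a place $v$ the group $G'_n=GL_n(D)$ becomes $GL_{r_v}(D_v)$, where $D_v$ is a division algebra of dimension $d_v^2$ and $r_vd_v=nd$. Let $DS_{nd}$ and $DS'_n$ be the sets of discrete series of $G_{nd}(\A)$ and $G'_n(\A)$. Call $\pi\in DS_{nd}$ {\bf $D$-compatible} if $\pi_v$ is $d_v$-compatible for every $v\in V$.

\begin{thB}
{\rm (a)} For each $\pi'\in DS'_n$ there is exactly one $\pi=\mathbf G(\pi')\in DS_{nd}$ with $\pi_v=\pi'_v$ for all $v\notin V$. It is $D$-compatible, and $|\LJ|(\pi_v)=\pi'_v$ for $v\in V$. The map $\mathbf G$ is a bijection from $DS'_n$ onto the set of $D$-compatible elements of $DS_{nd}$.

{\rm (b)} Each $\pi'\in DS'_n$ occurs exactly once in the discrete spectrum.

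{\rm (c)} Two elements of $DS'_n$ which agree at almost all places are equal.

{\rm (d)} If $\pi'\in DS'_n$ and $v\in V$, then $\pi'_v\in\PU'$.
\end{thB}

This is Theorem 5.1 of [Ba3]. Its proof there starts from the comparison of the invariant trace formulas in Chapter 2 of [AC], and so does its extension to ramified infinite places in [BR2]. The idea of comparing non-invariant trace formulas is due to Labesse [Lab], who used it for base change, with test functions of regular support. For inner forms the closest work is that of Lu [Lu]. He compares the full geometric sides, singular classes included, by means of Chaudouard's non-invariant transfer and the trace formula for Lie algebras, and leaves the spectral side to a sequel.

Our main observation is that much less is needed. At each $v\in V$ we use functions supported on regular elements $x$ for which \emph{the idempotents of $F_v[x]$ are integral matrices}. Such functions realize arbitrary orbital integrals of compact regular support, and for them Arthur's weights do not depend on the place $v$ at all (Lemma \ref{omega}). Outside $V$ the two groups are the same, so the two trace formulas are equal. Their discrete parts are then equal because they are the atomic parts of one measure. Subsections \ref{functions} and \ref{comparison} thus replace the appeal to [AC]. The separation of atoms is a method of Langlands [Lan], made easy here by the absolute convergence proved in [FLM1]. The integrality argument which ends the proof is Badulescu's.

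The proof of Theorem A in [Ba3] uses the Aubert involution, the M\oe glin--Waldspurger algorithm, Tadi\'c's character formula [Ta4], and a unitarity theorem of global origin [BR1]. Shorter local arguments, still based on the involution and the algorithm, are given in [Ba4]. We need none of these four inputs. We follow Tadi\'c [Ta5] in deducing the transfer from the character formula, written as a determinant as in [CR]. To prove the formula we note that the derivations defined by Jacquet modules force the character to be alternating. Lapid and M\'\i nguez already used Jacquet modules to prove a more general formula in [LM1], and the view of segments as matrix entries comes from the theory of canonical bases (see [LNT]). Proposition \ref{nested} is a special case of the irreducibility criteria of [LM2], from which we borrow the method of comparing socle and cosocle; we give a direct proof. The induction which proves unitarity is Tadi\'c's.

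Sections 2 and 4 state what we quote. Apart from the classical local correspondence recalled in \ref{classical}, each quoted result concerns one group at a time. Theorem A is proved in Section 3 and Theorem B in Section 5.

\section{Basic facts and notation (local)}

In Sections 2 and 3 the field $F$ is local, and representations are smooth of finite length. Let $\RR'$ be the direct sum of the Grothendieck groups of the $G'_n$, $n\geq0$. Normalized parabolic induction $\times$ makes it a commutative ring, whose product we write by juxtaposition. We write $x\leq y$ if $y-x$ is the class of a representation. Everything applies to $D=F$, in which case we drop the primes.

\subsection{Classification by multisegments}

For this subsection and the next see [Ze] and [Ta2]; the facts are collected in [LM2].

Let $\rho$ be a unitary cuspidal representation, and $s=s(\rho)$ the positive integer for which $\rho\times\nu^s\rho$ is reducible. If $D=F$, then $s=1$. For real numbers $a<b$ with $b-a\in s\Z$, let $\delta_\rho(a,b)$ be the unique irreducible subrepresentation of
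$$\nu^{b-s/2}\rho\times\nu^{b-3s/2}\rho\times\dots\times\nu^{a+s/2}\rho .$$
This lists each essentially square integrable representation once, and $\RR'$ is the polynomial ring over $\Z$ in these elements. Put $\delta_\rho(a,a)=1$, and $\delta_\rho(a,b)=0$ if $b<a$ or $b-a\notin s\Z$. We omit $\rho$ when it is fixed.

A triple $(\rho;a,b)$ with $b-a\in s\Z_{>0}$ is a {\bf segment}, and $(\rho,a+s\Z)$ is its {\bf line}. Two segments are {\bf linked} if they have the same line and can be written $(a,b)$, $(a',b')$ with $a<a'\leq b<b'$. A {\bf multisegment} $\m$ is a finite formal sum of segments. Let $S(\m)$ be the representation induced from the corresponding $\delta_\rho(a,b)$, arranged so that the left endpoints $a$ do not decrease. Up to isomorphism it depends only on $\m$.

\begin{itemize}
\item[(C1)] $S(\m)$ has a unique irreducible subrepresentation $L(\m)$, and $\m\mapsto L(\m)$ is a bijection onto the set of irreducible representations. The contragredient of $L(\m)$ is obtained by replacing each $(\rho;a,b)$ by $(\rho^\vee;-b,-a)$, and its hermitian dual by replacing it by $(\rho;-b,-a)$.
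\item[(C2)] $L(\m+\n)$ occurs exactly once in $L(\m)\times L(\n)$. This product is irreducible if no segment of $\m$ is linked to a segment of $\n$.
\item[(C3)] $L(\m)$ occurs once in $S(\m)$. The other constituents are precisely the $L(\n)$ with $\n$ obtained from $\m$ by one or more moves of the following kind: replace linked segments $(a,b),(a',b')$ by $(a,b'),(a',b)$, discarding the second one if $a'=b$.
\end{itemize}
By inversion, $L(\m)-S(\m)$ is an integral combination of the $S(\n)$ with $\n$ as in (C3).

\subsection{Jacquet modules}

The sum of the normalized Jacquet modules for the Levi subgroups $G'_i\times G'_{n-i}$, $0\leq i\leq n$, defines an order preserving ring homomorphism $\jac:\RR'\to\RR'\otimes\RR'$. One has
\begin{equation}\label{coproduct}
\jac(\delta(a,b))=\sum_t\delta(t,b)\otimes\delta(a,t).
\end{equation}
Fix $\rho$. For $x\in\R$, let $\delta(x-s,x)\otimes\partial_x\pi$ be the part of $\jac(\pi)$ whose first factor is the cuspidal representation $\delta(x-s,x)$. Then $\partial_x$ is an order preserving derivation of $\RR'$, and
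$$\partial_b\delta(a,b)=\delta(a,b-s),\qquad \partial_x\delta(a,b)=0\quad(x\neq b).$$
If $\pi$ is a representation and $\tau,\tau'$ are irreducible, transitivity of Jacquet modules gives
\begin{equation}\label{transitive}
\tau\otimes\tau'\leq\jac(\pi)\ \text{ and }\ \partial_x^j\tau\neq0\quad\Longrightarrow\quad\partial_x^j\pi\neq0 .
\end{equation}

\subsection{Speh representations and unitary representations}\label{speh}

Let $A=\{a_1<\dots<a_k\}$ and $B=\{b_1<\dots<b_k\}$ be arithmetic progressions of step $s=s(\rho)$, with $b_1-a_1\in s\Z_{>0}$. The representation
$$u=u_\rho(A,B)=L\big((a_1,b_1)+\dots+(a_k,b_k)\big)$$
is a {\bf Speh representation}. Its {\bf interval} is $[a_1,b_k]$, and its {\bf exponent} $e(u)$ is the midpoint of this interval. We say that $u$ is {\bf small} if $|e(u)|<s/2$. The hermitian dual of $u$ is $u_\rho(-B,-A)=\nu^{-2e(u)}u$.

A finite multiset of small Speh representations is {\bf balanced} if it is stable under hermitian duality. Let $\PU'$ be the set of products of balanced multisets. Thus its elements are the products of factors $u$ and $\nu^\alpha u\times\nu^{-\alpha}u$, with $e(u)=0$ and $0<\alpha<s/2$, as in [Ba3]. For $D=F$, every irreducible unitary representation belongs to $\PU$, by [Ta1].

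For general $D$ we assume only the standard constructions of unitary representations, for which see [Ta3].
\begin{itemize}
\item[(U1)] Parabolic induction preserves unitarity.
\item[(U2)] If $\sigma$ is irreducible and unitary, and $\nu^\alpha\sigma\times\nu^{-\alpha}\sigma$ is irreducible for $0\leq\alpha<\alpha_0$, then these representations are unitary. So are the irreducible subquotients at $\alpha=\alpha_0$.
\item[(U3)] If $\sigma$ and $\tau$ are irreducible and hermitian, and $\sigma\times\tau$ is irreducible and unitary, then $\sigma$ and $\tau$ are unitary.
\end{itemize}

\subsection{The classical local correspondence}\label{classical}

Let $\rho$ be a unitary cuspidal representation of $G_p$, and let $s$ be the least positive integer with $d\mid sp$. The correspondence of [DKV] for essentially square integrable representations takes $\delta_\rho(-s/2,s/2)$ to a unitary cuspidal representation $\rho'$ with $s(\rho')=s$. It takes $\delta_\rho(a,b)$ to $\delta_{\rho'}(a,b)$ whenever $b-a\in s\Z_{>0}$ (see also [Ta2]). Define a ring homomorphism $\LJ:\RR\to\RR'$ by
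\begin{equation}\label{LJ}
\LJ(\delta_\rho(a,b))=\delta_{\rho'}(a,b)\qquad\text{for all }\rho,a,b.
\end{equation}
The character identity of [DKV] and the formula for induced characters give, for every virtual representation $\pi$ of $G_{nd}$,
\begin{equation}\label{char}
\chi_\pi(g)=(-1)^{nd-n}\chi_{\LJ(\pi)}(g')\qquad(g\lra g');
\end{equation}
see [Ba2]. Irreducible characters are linearly independent on the regular set. In particular $\pi$ is $d$-compatible if and only if $\LJ(\pi)\neq0$.

\section{Local results}

\subsection{The character formula}

Until the end of Proposition \ref{nested} we fix a Speh representation $u=u_\rho(A,B)=L(\m)$, with the notation of \ref{speh}.

\begin{lemma}\label{derivative}
We have $\partial_xu=0$ for $x\neq b_1$, and $\partial_{b_1}^2u=0$.
\end{lemma}

\begin{proof}
From $0\leq u\leq\prod_i\delta(a_i,b_i)$ we get $\partial_{b_1}^2u=0$, and $\partial_xu=0$ for $x\notin B$. Let $j\geq2$ and $\tau=L((a_{j-1},b_{j-1})+(a_j,b_j))$. By (C2) and (C3),
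$$0\leq\tau\leq\delta(a_{j-1},b_{j-1})\delta(a_j,b_j)-\delta(a_{j-1},b_j)\delta(a_j,b_{j-1}).$$
Since $b_j-s=b_{j-1}$, the derivation $\partial_{b_j}$ kills the right side, and hence $\tau$. It then kills $u$, because $0\leq u\leq\tau\prod_{i\neq j-1,j}\delta(a_i,b_i)$.
\end{proof}

\begin{prop}\label{det}
In $\RR'$ we have $u=\det\big(\delta(a,b)\big)_{a\in A,\,b\in B}$.
\end{prop}

\begin{proof}
For a permutation $w$ of $\{1,\dots,k\}$ put $X_w=\prod_i\delta(a_{w(i)},b_i)$. By (C3), $u=\sum c_wX_w$ with $c_1=1$, the sum being over the $w$ such that $X_w\neq0$.

Let $w\neq1$ be one of these. Choose $j$ with $w(j-1)>w(j)$, and let $w'$ be obtained from $w$ by exchanging these two values. As $a_{w(j)}<a_{w(j-1)}\leq b_{j-1}$, we have $X_{w'}\neq0$ and
$$\partial_{b_j}X_w=\partial_{b_j}X_{w'}=\delta(a_{w(j-1)},b_{j-1})\,\delta(a_{w(j)},b_{j-1})\prod_{i\neq j-1,j}\delta(a_{w(i)},b_i)\neq0 .$$
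No third permutation yields this monomial: since the $a_i$ are distinct, a non-zero monomial $\prod_i\delta(a_i,y_i)$ determines the $y_i$. So $\partial_{b_j}u=0$ gives $c_w=-c_{w'}$. By induction on the number of inversions, $c_w$ is the sign of $w$.
\end{proof}

\subsection{Irreducibility and unitarity}

Write $(a,b)=(a_1,b_1)$ and $\m=(a,b)+\m^-$. Then $u^-=L(\m^-)$ is a Speh representation, or $1$ if $k=1$. By (C1), $u$ embeds in $\delta(a,b)\times u^-$.

\begin{lemma}\label{commute}
For every segment $(\rho;a,b')$ the representation $u\times\delta(a,b')$ is irreducible. It is therefore isomorphic to $\delta(a,b')\times u$.
\end{lemma}

\begin{proof}
Let $L(\mathfrak p)$ be a constituent. By (C3), $\mathfrak p=(a,x)+(a,y)+\mathfrak q$, where all left endpoints in $\mathfrak q$ exceed $a$. The representation $\tau=\delta(a,x)\times\delta(a,y)$ is irreducible, and $L(\mathfrak p)$ embeds in $\tau\times L(\mathfrak q)$ by (C1). Frobenius reciprocity gives
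$$\tau\otimes L(\mathfrak q)\leq\jac\big(u\,\delta(a,b')\big).$$
If $z$ occurs $j$ times in the list $x,y$, then $\partial_z^j\tau\neq0$, so $\partial_z^j(u\,\delta(a,b'))\neq0$ by \eqref{transitive}. By Lemma \ref{derivative} and the Leibniz rule, $z$ occurs at least $j$ times in the list $b,b'$. Hence the two lists agree up to order.

Next, $u\leq\delta(a,b)u^-$ gives
$$\tau\otimes L(\mathfrak q)\leq\jac(\delta(a,b))\,\jac(\delta(a,b'))\,\jac(u^-).$$
The cuspidal representation $\delta(a,a+s)$ occurs twice in the cuspidal support of $\tau$. It does not occur in that of $u^-$, nor in those of $\delta(t,b)$ and $\delta(t,b')$ for $t>a$. By \eqref{coproduct}, the first two factors on the right must therefore contribute $\delta(a,b)\otimes1$ and $\delta(a,b')\otimes1$. Their product is already $\tau\otimes1$, so the third factor contributes $1\otimes u^-$. Thus $\mathfrak q=\m^-$ and $\mathfrak p=\m+(a,b')$. This constituent occurs once by (C2).
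\end{proof}

\begin{prop}\label{nested}
Let $\n$ be a multisegment on the line of $u$, all of whose endpoints lie in the interval of $u$. Then $u\times L(\n)$ is irreducible.
\end{prop}

\begin{proof}
We first show that $u\times S(\n)$ embeds in $S(\m+\n)$ for every $\n$ on this line whose left endpoints are at least $a$. Write $\n=\n_0+\n_1$, where $\n_0$ consists of the segments beginning at $a$. By Lemma \ref{commute} and induction on $k$,
\begin{align*}
u\times S(\n)\simeq S(\n_0)\times u\times S(\n_1)&\hookrightarrow S(\n_0)\times\delta(a,b)\times u^-\times S(\n_1)\\
&\hookrightarrow S(\n_0)\times\delta(a,b)\times S(\m^-+\n_1)=S(\m+\n).
\end{align*}
For $k=1$ the last arrow is an equality.

It follows that $L(\m+\n)$ is the only irreducible subrepresentation of $u\times L(\n)$. The hypothesis of the proposition also holds for the contragredients, so $L(\m+\n)$ is a quotient of $u\times L(\n)$ as well. It occurs only once, so it is the whole representation.
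\end{proof}

\begin{cor}\label{unitary}
{\rm (a)} Every product of small Speh representations is irreducible.

{\rm (b)} Every element of $\PU'$ is irreducible and unitary.
\end{cor}

\begin{proof}
(a) By (C2) we may assume that the factors have the same line. If two of their intervals were not nested, both endpoints of one would exceed the corresponding endpoints of the other by at least $s$. The exponents would then differ by at least $s$, which is impossible. So some factor has an interval containing all the others. The product of the remaining factors is irreducible by induction, and its multisegment is the sum of theirs by (C2). Apply Proposition \ref{nested}.

(b) Fix $\rho$ and the length of the segments. Let $u_k$ be the Speh representation of exponent $0$ with $k$ such segments. It is hermitian, and $u_0=1$ and the square integrable $u_1$ are unitary. Suppose that $u_k$ is unitary, $k\geq1$. By (a) and (U2), $\nu^\alpha u_k\times\nu^{-\alpha}u_k$ is unitary for $0\leq\alpha<s/2$, and its constituents at $\alpha=s/2$ are unitary. By (a) and (C2), $u_{k+1}\times u_{k-1}$ is irreducible and is one of these constituents. So $u_{k+1}$ is unitary by (U3). This proves unitarity for all the factors which make up $\PU'$. Conclude by (a) and (U1).
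\end{proof}

\subsection{Transfer of unitary representations}

In view of \eqref{char}, Corollary \ref{unitary} and the independence of characters, Theorem A follows from the next statement.

\begin{theo}\label{local}
If $\pi$ is an irreducible unitary representation of $G_{nd}$, then $\LJ(\pi)$ is zero or is, up to sign, an element of $\PU'$.
\end{theo}

\begin{proof}
Write $\pi$ as the product of a balanced multiset, and let $u=u_\rho(A,B)$ be a factor. Here $A$ and $B$ have step $1$, and $|e(u)|<1/2$. Put $s=s(\rho')$. By Proposition \ref{det} and \eqref{LJ},
$$\LJ(u)=\det\big(\delta_{\rho'}(a,b)\big)_{a\in A,\,b\in B}.$$
An entry is zero unless $a\equiv b$ modulo $s$. For $r\in\R/s\Z$ put $A_r=A\cap r$ and $B_r=B\cap r$. The determinant vanishes unless $|A_r|=|B_r|$ for all $r$. In that case it is, up to sign, the product of the determinants of the non-empty blocks $A_r\times B_r$.

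For such a block, $A_r$ and $B_r$ are progressions of step $s$, and $\min A_r\leq\min B_r$. If $A_r=B_r$, the block is unitriangular. Otherwise Proposition \ref{det} applies to it. Hence
\begin{equation}\label{blocks}
\LJ(u)=\pm\prod_{r:\ A_r\neq B_r}u_{\rho'}(A_r,B_r).
\end{equation}
The numbers $\min A_r-\min A$ and $\max B-\max B_r$ lie between $0$ and $s-1$. So the exponent of $u_{\rho'}(A_r,B_r)$ differs from $e(u)$ by at most $(s-1)/2$, and this representation is small. Finally, replacing $(A,B)$ by $(-B,-A)$ replaces the factors in \eqref{blocks} by their hermitian duals. Thus, if $\LJ(\pi)\neq0$, the factors obtained from all the $u$ form a balanced multiset.
\end{proof}

\section{Basic facts and notation (global)}

From now on $F$ is a number field, $G=G_{nd}$ and $G'=G'_n$. The letter $H$ stands for either group. For $d=1$, Theorem B reduces to (F1) below. So we assume $d>1$, and then $V$ is not empty.

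Fix isomorphisms $D\otimes F_v\simeq M_{d/d_v}(D_v)$, compatible at the finite places with a maximal order of $D$, and apply them to each matrix entry. Other choices differ by inner automorphisms and do not affect Theorem B. We obtain $G'(\A^V)=G(\A^V)$, where $\A^V$ is the ring of ad\`eles outside $V$. The block diagonal subgroup of $G'$ of type $(n_1,\dots,n_l)$ corresponds to that of $G$ of type $(n_1d,\dots,n_ld)$.

We use the standard maximal compact subgroups $K_v$; at a finite place $K_v$ is the group of invertible matrices over the ring of integers. Haar measures are products of local ones. They agree for $G$ and $G'$ outside $V$, and $\vol(K_v)=1$ at finite places.

\subsection{Discrete series}

A {\bf discrete series} of $H(\A)$ is an irreducible subrepresentation of the space of functions on $H(F)\bs H(\A)$ which transform by a given unitary character under the center and are square integrable modulo the center. It has finite multiplicity in that space, and its local components are unitary.

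For $\sigma\in DS_m$, write $\sigma^l$ for the induced representation $\sigma\times\dots\times\sigma$ of $G_{ml}(\A)$. It is irreducible, since unitary parabolic induction preserves irreducibility for $GL$ over a local field ([Be], [Vo], [Bar]). We use two further facts.

\begin{itemize}
\item[(F1)] Each $\sigma\in DS_m$ has multiplicity one, and the pair $(l,\sigma)$ is determined by almost all local components of $\sigma^l$.
\item[(F2)] Only finitely many discrete series of $G'(\A)$ have prescribed local components outside a given finite set of places.
\end{itemize}

Fact (F2) is the finiteness theorem of [Ba1], which [Ba3] also uses. For (F1), recall from [Sh] and [MW] that the discrete spectrum of $G_m$ is multiplicity free. Its members $\sigma$ are parametrized by pairs $(\rho,k)$ with $\rho$ unitary cuspidal, $\sigma$ being a constituent of $\nu^{(k-1)/2}\rho\times\dots\times\nu^{(1-k)/2}\rho$. The cuspidal support of $\sigma^l$ consists of these $k$ twists, each taken $l$ times. By [JS, Theorem 4.4] it is determined by almost all local components, and it determines $\rho$, $k$ and $l$.

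Let $Z_+$ be $\R_{>0}$, embedded diagonally in the center at the infinite places. Each discrete series has a unique twist by some $\nu^{it}$, $t\in\R$, which is trivial on $Z_+$. The discrete series trivial on $Z_+$ are the irreducible subrepresentations of $L^2(Z_+H(F)\bs H(\A))$, with the same multiplicities.

\subsection{The non-invariant trace formula}

Our test functions are products $f=f_\infty\otimes\bigotimes_{v<\infty}f_v$ in $C_c^\infty(Z_+\bs H(\A))$. Arthur's distribution $J(f)$ has two expansions, of which we need the following forms.

Let $M$ be a block diagonal subgroup with $l$ blocks. The parabolic $F$-subgroups $P$ with Levi factor $M$ correspond to the orderings of the blocks. Put $\mathfrak a_M=\R^l$, and let $\mathfrak a_M^H$ be its quotient by the line spanned by the vector of block sizes. We use the same measures on these spaces for $G$ and $G'$. If $x=nmk$ is an Iwasawa decomposition of $x\in H(\A)$ relative to $P$, put $\log_P(x)=(\log|\det m_i|)_i\in\mathfrak a_M$. The weight $\mathbf v_M(x)$ is the volume of the image in $\mathfrak a_M^H$ of the convex hull of the points $-\log_P(x)$, as $P$ varies. It is invariant on the left under $M(\A)$.

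\medskip
\noindent{\it The geometric side} ([Ar1, \S8], [Ar3, \S10 and Theorem 11.2]). Suppose that some $f_v$ is supported on regular elements. Then only regular classes contribute, because the kernel attached to a class evaluates $f$ only at elements having the characteristic polynomial of that class.

A regular class of $H(F)$ is determined by its characteristic polynomial $p$. It contains a block diagonal element $\gamma$ whose blocks have the irreducible factors of $p$ as characteristic polynomials. Let $M$ be the corresponding block diagonal subgroup. The centralizer $T$ of $\gamma$ is the torus of units of $F[X]/(p)$. Then $J(f)=\sum_pJ_p(f)$, where
\begin{equation}\label{geometric}
J_p(f)=\vol\big(T(F)\bs T(\A)^1\big)\int_{T(\A)\bs H(\A)}f(x^{-1}\gamma x)\,\mathbf v_M(x)\,dx .
\end{equation}

\medskip
\noindent{\it The spectral side} ([Ar2], in the form of [FLM1, Corollary 1]; see also [FLM2, Theorem 4.1]). Consider the discrete spectrum of $M(\A)$, taken trivial on $Z_+$ in each block. Let $R_P(\lambda)$ be the representation induced from its twist by $\lambda\in i(\mathfrak a_M^H)^*$, realized on a Hilbert space independent of $\lambda$. Then
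\begin{equation}\label{spectral}
J(f)=I(f)+\sum_j\int_{\Lambda_j}\tr\big(B_j(\lambda)R_{P_j}(\lambda,f)\big)\,d\lambda .
\end{equation}
The sum is finite. Each $\Lambda_j$ is a non-zero real subspace of $i(\mathfrak a_{M_j}^H)^*$ with a Lebesgue measure, and the operators $B_j(\lambda)$ do not depend on $f$. The products $B_j(\lambda)R_{P_j}(\lambda,f)$ are of trace class, and their trace norms are integrable. We need nothing else about the $B_j$.

The discrete part $I(f)$ is the sum of the terms
$$|W(M)|^{-1}\,\big|\det(w-1)_{\mathfrak a_M^H}\big|^{-1}\tr\big(\mathcal M(w)R_P(0,f)\big).$$
Here $M$ runs over the Levi subgroups up to conjugacy, and $w$ over the elements of the Weyl group $W(M)$ with no non-zero fixed vector in $\mathfrak a_M^H$. The operator $R_P(0,f)$ is of trace class. The operator $\mathcal M(w)$ is unitary and commutes with $R_P(0)$. It carries the summand induced from the $\sigma$-isotypic part of the discrete spectrum to the one induced from the $w\sigma$-isotypic part.

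For our groups, $W(M)$ permutes the blocks of equal size, and $w$ must be a cycle on all the blocks. So $M=M_l$ has $l$ equal blocks, $|W(M)|=l!$, and the determinant has absolute value $l$. Thus
\begin{equation}\label{discrete}
I(f)=\sum_l\frac1{l!\,l}\sum_{w\text{ an }l\text{-cycle}}\tr\big(\mathcal M(w)R_{P_l}(0,f)\big),
\end{equation}
where $l\mid nd$ for $G$ and $l\mid n$ for $G'$. The term $l=1$ is the trace of $f$ on the discrete spectrum. From now on the distributions attached to $G'$ carry a prime.

\section{Global results}

\subsection{Transfer of functions}\label{functions}

Let $v\in V$. Write $H_v=GL_r(\mathcal D)$, where $\mathcal D$ is $F_v$ or $D_v$, and let $\mathcal O$ be the ring of integers of $\mathcal D$. Let $\gamma\in H_v$ be regular, with characteristic polynomial $p_\gamma$. Its commutant in $M_r(\mathcal D)$ is $F_v[\gamma]\simeq F_v[X]/(p_\gamma)$. We define the orbital integral $\Phi(f,\gamma)$ by giving volume one to the maximal compact subgroup of $F_v[\gamma]^\times$. For $f\in C_c^\infty(H_v)$ it is a locally constant function of $p_\gamma$.

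Let $\mathcal C_v$ be the set of characteristic polynomials of regular elements of $G'_v$. It is open in the space of monic polynomials of degree $nd$, and each of its elements also comes from $G_v$. Put
$$\Omega=\{\gamma\in H_v\text{ regular}:\ \text{every idempotent of }F_v[\gamma]\text{ lies in }M_r(\mathcal O)\}.$$

\begin{lemma}\label{omega}
{\rm (a)} Let $M_v$ be a block diagonal subgroup of $H_v$, and let $\gamma\in M_v$ and $x\in H_v$. If $x^{-1}\gamma x\in\Omega$, then $x\in M_vK_v$.

{\rm (b)} Let $\varphi\in C_c^\infty(\mathcal C_v)$, extended by zero. There is $f\in C_c^\infty(H_v)$, supported in $\Omega$, such that $\Phi(f,\gamma)=\varphi(p_\gamma)$ for all regular $\gamma$.
\end{lemma}

\begin{proof}
(a) The projectors $\epsilon_i$ onto the blocks commute with $\gamma$, so they lie in $F_v[\gamma]$. Hence $x^{-1}\epsilon_ix\in M_r(\mathcal O)$, that is, the lattice $x\mathcal O^r$ is stable under the $\epsilon_i$. It is then a direct sum of lattices in the blocks. So $x\mathcal O^r=m\mathcal O^r$ for some $m\in M_v$, and $x\in mK_v$.

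(b) The set $\Omega$ meets every regular class: in a basis of $\mathcal D^r$ adapted to the primitive idempotents of $F_v[\gamma]$, all the idempotents are diagonal with entries $0$ and $1$. It is also open. Indeed, if $\gamma\in\Omega$, the $K_v$-conjugates of the regular elements of $F_v[\gamma]^\times$ lie in $\Omega$, and they form a neighborhood of $\gamma$ because $K_v$ is open.

Since the support of $\varphi$ is compact, there is therefore a non-negative $f_0\in C_c^\infty(\Omega)$ with $\Phi(f_0,\gamma)>0$ whenever $\varphi(p_\gamma)\neq0$. Put $f(\gamma)=f_0(\gamma)\varphi(p_\gamma)/\Phi(f_0,\gamma)$ at such $\gamma$, and $f=0$ elsewhere.
\end{proof}

For global test functions $f$ on $G$ and $f'$ on $G'$ we write $f\lra f'$ if two conditions hold. Their components outside $V$ are equal. For each $v\in V$, the functions $f_v$ and $f'_v$ are attached by Lemma \ref{omega}(b) to the same $\varphi_v$. We use the same notation for functions on a finite product of local groups.

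Let $v\in V$. The classes of maximal tori of $H_v$ correspond to the \'etale algebras $E$ of degree $nd$ which embed in $M_r(\mathcal D)$. The Weyl group of $E^\times$ is $\operatorname{Aut}_{F_v}(E)$, and the Weyl discriminant of $\gamma$ depends only on $p_\gamma$. So for both groups the Weyl integration formula reads
\begin{equation}\label{weyl}
\tr\pi(f_v)=\int_{\mathcal C_v}\chi_\pi\,\varphi_v\,d\mu_v ,
\end{equation}
with one and the same measure $\mu_v$, of full support.

\subsection{Comparison of the trace formulas}\label{comparison}

\begin{prop}\label{equal}
If $f\lra f'$, then $J(f)=J'(f')$.
\end{prop}

\begin{proof}
As $V$ is not empty, \eqref{geometric} applies to both groups. Suppose that the integrand is non-zero at $x$. By Lemma \ref{omega}(a), $x_v\in M_vK_v$ for every $v\in V$, so $\log_P(x_v)$ does not depend on $P$. The places of $V$ merely translate the convex hull, and $\mathbf v_M(x)=\mathbf v_M(x^V)$. Hence, for either group, the term attached to $p$ equals
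\begin{equation}\label{factor}
\vol\big(T(F)\bs T(\A)^1\big)\ \prod_{v\in V}\varphi_v(p)\ \int_{T(\A^V)\bs G(\A^V)}f^V(x^{-1}\gamma x)\,\mathbf v_M(x)\,dx .
\end{equation}

Every polynomial which occurs for $G'(F)$ occurs for $G(F)$. Conversely, let $p$ occur for $G(F)$, with $\varphi_v(p)\neq0$ for all $v\in V$. Then the irreducible factors of $p$ over $F_v$ have degrees divisible by $d_v$. If $p_i$ is an irreducible factor over $F$, the field $E_i=F[X]/(p_i)$ thus splits $D$ at every place, and so it splits $D$. Consequently $d$ divides $[E_i:F]$, and $E_i$ embeds in $M_{[E_i:F]/d}(D)$ (see [Pi, Chapters 13, 17 and 18]). So $p$ occurs for $G'(F)$.

It remains to compare \eqref{factor} for elements $\gamma\in M(F)$ and $\gamma'\in M'(F)$ whose blocks have the same polynomials $p_i$. The volume factors agree. We have $M'(\A^V)=M(\A^V)$, and the weights agree on $G(\A^V)$. The elements $\gamma$ and $\gamma'$ are conjugate under $M_v$ for each $v\notin V$. For almost all $v$ they are conjugate under $M_v\cap K_v$: they are integral, and $O_{F_v}[X]/(p_i)$ is a maximal order, over which the standard lattice of the $i$-th block is free of rank one. So they are conjugate under $M(\A^V)$. As $\mathbf v_M$ is left invariant under this group, the two integrals are equal.
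\end{proof}

Let $S$ be a finite set of places containing $V$ and the infinite places. Let $\mathcal H$ be the spherical Hecke algebra of $G(\A^S)=G'(\A^S)$, with unit $1_{K^S}$. Let $\mathcal X$ be the compact metrizable space of characters $c$ of $\mathcal H$ which satisfy $c(h^*)=\overline{c(h)}$ and $|c(h)|\leq\|h\|_{L^1}$. By the Stone--Weierstrass theorem, the functions $\hat h:c\mapsto c(h)$ are dense in $C(\mathcal X)$.

For $c\in\mathcal X$, define $I_c(f_S)$ by formula \eqref{discrete} for $f=f_S\otimes1_{K^S}$, with the traces taken on the $K^S$-fixed vectors on which $\mathcal H$ acts by $c$.

\begin{prop}\label{atoms}
If $f_S\lra f'_S$, then $I_c(f_S)=I'_c(f'_S)$ for every $c\in\mathcal X$.
\end{prop}

\begin{proof}
We show that $J(f_S\otimes h)=\int_{\mathcal X}\hat h\,d\mu$ for a finite complex measure $\mu$ such that $\mu(\{c\})=I_c(f_S)$. The same argument gives a measure $\mu'$ for $G'$. Proposition \ref{equal} and density then imply $\mu=\mu'$, which proves the claim.

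First, $I(f_S\otimes h)=\sum_cI_c(f_S)\hat h(c)$. Here $\sum_c|I_c(f_S)|$ is finite, because the operators in \eqref{discrete} are of trace class.

Now consider one of the integrals in \eqref{spectral}. Put $Q(\lambda)=B(\lambda)R_P(\lambda,f_S\otimes1_{K^S})$. Let $\sigma$ run over the countably many members of the discrete spectrum of $M$ which are unramified outside $S$. Let $\mathrm{pr}_\sigma$ be the orthogonal projection onto the $K^S$-fixed vectors in the summand induced from the $\sigma$-isotypic part. On these vectors $\mathcal H$ acts, through $R_P(\lambda)$, by a character $c(\sigma,\lambda)\in\mathcal X$. The integral is therefore
$$\int_\Lambda\sum_\sigma\hat h\big(c(\sigma,\lambda)\big)\,\tr\big(Q(\lambda)\,\mathrm{pr}_\sigma\big)\,d\lambda .$$
The sum $\sum_\sigma|\tr(Q(\lambda)\,\mathrm{pr}_\sigma)|$ is at most the trace norm of $Q(\lambda)$, which is integrable. So this expression is the integral of $\hat h$ against a finite measure on $\mathcal X$.

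This measure has no atoms. Indeed, at a place $v\notin S$ the twist by $\lambda$ multiplies the Satake parameters of the $i$-th block by $q_v^{-\lambda_i}$. For given $\sigma$ and $c$, the equation $c(\sigma,\lambda)=c$ thus allows only finitely many values of each $q_v^{-\lambda_i}$. Its solutions form a countable set, which is negligible since $\Lambda\neq0$.
\end{proof}

\subsection{The correspondence and the multiplicity one theorems}

For a $D$-compatible $\pi\in DS_{nd}$, let $\pi^D$ be the representation of $G'(\A)$ with components $|\LJ|(\pi_v)$ for $v\in V$ and $\pi_v$ elsewhere.

\begin{theo}\label{global}
The discrete series of $G'(\A)$ are exactly the representations $\pi^D$, with $\pi\in DS_{nd}$ $D$-compatible. Each of them has multiplicity one.
\end{theo}

This implies Theorem B. By (F1), $\pi$ is the only element of $DS_{nd}$ which agrees with $\pi^D$ almost everywhere. This gives (a) and (c), with $\mathbf G(\pi^D)=\pi$. Part (b) is contained in the statement, and (d) follows from Theorem A.

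\begin{proof}
The map $|\LJ|$ commutes with twists, so it is enough to treat representations trivial on $Z_+$. We assume the theorem for all smaller values of $n$. Fix $S$ and $c$ as above. Let $\Pi_c$ and $\Pi'_c$ be the sets of discrete series of $G(\A)$ and $G'(\A)$ which are trivial on $Z_+$, unramified outside $S$, and have Hecke character $c$. By (F1), $\Pi_c$ has at most one element. By (F2), $\Pi'_c$ is finite.

Consider the terms with $l\geq2$ in \eqref{discrete} for $G$. Only summands fixed by the cycle $w$ contribute to the trace. By multiplicity one these are the representations $\sigma^l$, each occurring once. They are irreducible, so $\mathcal M(w)$ acts on each by a scalar of modulus one. There are $(l-1)!$ cycles, so the coefficient of $\tr\sigma^l$ has modulus at most $1/l^2\leq1/4$. By (F1), at most one pair $(l,\sigma)$ has Hecke character $c$.

The same conclusions hold for the terms with $l\geq2$ for $G'$; there are no such terms if $n=1$. Indeed, by induction a discrete series $\sigma'$ of $G'_{n/l}(\A)$ has multiplicity one and is of the form $\sigma^D$. Its components in $V$ belong to $\PU'$, so $(\sigma')^l$ is irreducible by Corollary \ref{unitary}. Finally $c$ determines $(l,\sigma)$ by (F1), and hence $(l,\sigma')$.

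Writing $m(\pi')$ for the multiplicity of $\pi'$, we have obtained
$$I_c=\sum_{\pi\in\Pi_c}\tr\pi_S+\alpha\tr\tau,\qquad I'_c=\sum_{\pi'\in\Pi'_c}m(\pi')\tr\pi'_S+\alpha'\tr\tau',$$
where $\tau$ and $\tau'$ are irreducible unitary representations of $G_S$ and $G'_S$, and $|\alpha|,|\alpha'|\leq1/4$.

Let $\xi$ be an irreducible unitary representation of $Z_+\bs G_S$. Let $\xi^\flat$ be obtained from it by replacing $\xi_v$ by $(-1)^{nd-r_v}\LJ(\xi_v)$ for each $v\in V$. By \eqref{char} and \eqref{weyl}, $\tr\xi(f_S)=\tr\xi^\flat(f'_S)$ whenever $f_S\lra f'_S$. By Theorem A, $\xi^\flat$ is zero or is an irreducible unitary representation up to sign.

The functions $\varphi_v$, and the components of $f'_S$ outside $V$, are arbitrary. By \eqref{weyl}, finitely many distinct irreducible characters of $Z_+\bs G'_S$ therefore remain linearly independent on the functions $f'_S$ which we use. So Proposition \ref{atoms} gives an equality of formal linear combinations of irreducible representations:
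$$\sum_{\pi'\in\Pi'_c}m(\pi')\,\pi'_S-\sum_{\pi\in\Pi_c}\pi_S^\flat=\alpha\,\tau^\flat-\alpha'\tau' .$$
The coefficients on the left are integers, and those on the right have modulus at most $1/2$. Hence both sides vanish.

If $\Pi_c$ contains no $D$-compatible representation, it follows that $\Pi'_c$ is empty. If $\Pi_c=\{\pi\}$ with $\pi$ $D$-compatible, then $\sum m(\pi')\pi'_S=\pm\pi^D_S$. The multiplicities are positive, so $\Pi'_c=\{\pi^D\}$ and $m(\pi^D)=1$. Every discrete series of either group which is trivial on $Z_+$ belongs to some $\Pi_c$ or $\Pi'_c$ for $S$ large enough, and the theorem follows.
\end{proof}

\subsection{Further comments}

Proposition \ref{atoms} is weaker than the identity of [AC], since our functions have regular support at $V$. Fact (F2) is what makes this restriction harmless. Lemma \ref{omega} uses that $K_v$ is open, so the argument as written does not cover the ramified infinite places treated in [BR2]. The classification of automorphic representations of $G'$ is deduced from the correspondence in [Ba3, \S5.2] and in Grbac's appendix to that paper; we have not reproved it.

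\section{Bibliography}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[AC] J. Arthur, L. Clozel, {\it Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton, 1989.

[Ar1] J. Arthur, A trace formula for reductive groups I, {\it Duke Math. J.} 45 (1978), 911--952.

[Ar2] J. Arthur, On a family of distributions obtained from Eisenstein series II, {\it Amer. J. Math.} 104 (1982), 1289--1336.

[Ar3] J. Arthur, An introduction to the trace formula, {\it Clay Math. Proc.} 4 (2005), 1--263.

[Ba1] A. I. Badulescu, Un th\'eor\`eme de finitude dans le spectre automorphe pour les formes int\'erieures de $GL_n$ sur un corps global, {\it Bull. London Math. Soc.} 37 (2005), 651--657.

[Ba2] A. I. Badulescu, Jacquet--Langlands et unitarisabilit\'e, {\it J. Inst. Math. Jussieu} 6 (2007), 349--379.

[Ba3] A. I. Badulescu, Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations (with an appendix by N. Grbac), {\it Invent. Math.} 172 (2008), 383--438.

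[Ba4] A. I. Badulescu, On $p$-adic Speh representations, {\it Bull. Soc. Math. France} 142 (2014), 255--267.

[BR1] A. I. Badulescu, D. Renard, Sur une conjecture de Tadi\'c, {\it Glasnik Mat.} 39 (2004), 49--54.

[BR2] A. I. Badulescu, D. Renard, Unitary dual of $GL(n)$ at Archimedean places and global Jacquet--Langlands correspondence, {\it Compositio Math.} 146 (2010), 1115--1164.

[Bar] E. M. Baruch, A proof of Kirillov's conjecture, {\it Ann. of Math.} 158 (2003), 207--252.

[Be] J. Bernstein, $P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-Archimedean case), in {\it Lie group representations II}, Lecture Notes in Math. 1041, Springer.

[CR] G. Chenevier, D. Renard, Characters of Speh representations and Lewis Caroll identity, {\it Represent. Theory} 12 (2008), 447--452.

[DKV] P. Deligne, D. Kazhdan, M.-F. Vign\'eras, Repr\'esentations des alg\`ebres centrales simples $p$-adiques, in {\it Repr\'esentations des groupes r\'eductifs sur un corps local}, Hermann, 1984, 33--117.

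[FLM1] T. Finis, E. Lapid, W. M\"uller, On the spectral side of Arthur's trace formula -- absolute convergence, {\it Ann. of Math.} 174 (2011), 173--195.

[FLM2] T. Finis, E. Lapid, W. M\"uller, Limit multiplicities for principal congruence subgroups of $GL(n)$ and $SL(n)$, {\it J. Inst. Math. Jussieu} 14 (2015), 589--638.

[JS] H. Jacquet, J. Shalika, On Euler products and the classification of automorphic forms II, {\it Amer. J. Math.} 103 (1981), 777--815.

[Lab] J.-P. Labesse, {\it Noninvariant base change identities}, M\'em. Soc. Math. France 61, 1995.

[Lan] R. P. Langlands, {\it Base change for $GL(2)$}, Ann. of Math. Studies 96, Princeton, 1980.

[LM1] E. Lapid, A. M\'\i nguez, On a determinantal formula of Tadi\'c, {\it Amer. J. Math.} 136 (2014), 111--142.

[LM2] E. Lapid, A. M\'\i nguez, On parabolic induction on inner forms of the general linear group over a non-archimedean local field, {\it Selecta Math.} 22 (2016), 2347--2400.

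[LNT] B. Leclerc, M. Nazarov, J.-Y. Thibon, Induced representations of affine Hecke algebras and canonical bases of quantum groups, in {\it Studies in memory of Issai Schur}, Progr. Math. 210, Birkh\"auser, 2003, 115--153.

[Lu] Y.-D. Lu, Approche non-invariante de la correspondance de Jacquet--Langlands: analyse g\'eom\'etrique, arXiv:2410.10059.

[MW] C. M\oe glin, J.-L. Waldspurger, Le spectre r\'esiduel de $GL(n)$, {\it Ann. Sci. \'Ec. Norm. Sup.} 22 (1989), 605--674.

[Pi] R. S. Pierce, {\it Associative algebras}, Grad. Texts in Math. 88, Springer, 1982.

[Sh] J. Shalika, The multiplicity one theorem for $GL_n$, {\it Ann. of Math.} 100 (1974), 171--193.

[Ta1] M. Tadi\'c, Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case), {\it Ann. Sci. \'Ec. Norm. Sup.} 19 (1986), 335--382.

[Ta2] M. Tadi\'c, Induced representations of $GL(n,A)$ for $p$-adic division algebras $A$, {\it J. Reine Angew. Math.} 405 (1990), 48--77.

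[Ta3] M. Tadi\'c, An external approach to unitary representations, {\it Bull. Amer. Math. Soc.} 28 (1993), 215--252.

[Ta4] M. Tadi\'c, On characters of irreducible unitary representations of general linear groups, {\it Abh. Math. Sem. Univ. Hamburg} 65 (1995), 341--363.

[Ta5] M. Tadi\'c, Representation theory of $GL(n)$ over a $p$-adic division algebra and unitarity in the Jacquet--Langlands correspondence, {\it Pacific J. Math.} 223 (2006), 167--200.

[Vo] D. Vogan, The unitary dual of $GL(n)$ over an Archimedean field, {\it Invent. Math.} 83 (1986), 449--505.

[Ze] A. Zelevinsky, Induced representations of reductive $p$-adic groups II, {\it Ann. Sci. \'Ec. Norm. Sup.} 13 (1980), 165--210.

\endgroup

\end{document}
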